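# Counting swaps: a short proof that Arnoux–Rauzy substitutions have pure discrete spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthé, Jolivet and Siegel, and independently Barge, Štimac and Williams, proved that every primitive product of the three Arnoux–Rauzy substitutions has pure discrete spectrum. We give an elementary proof by counting the exchanges of adjacent letters needed to turn the image of $ab$ into the image of $ba$. The same count identifies the system with an explicit translation of the two-torus. The proof applies unchanged to all linearly recurrent Arnoux–Rauzy subshifts on three letters.

## 1. Introduction

Let $A=\{1,2,3\}$. The Arnoux–Rauzy substitutions [AR] are
$$\sigma_i(i)=i,\qquad \sigma_i(j)=ji\quad(j\ne i).$$
For a primitive substitution $\sigma$, let $(X_\sigma,S)$ be the two-sided subshift it generates. Let $\mu$ be its unique invariant probability measure, and let $f_j=\mu\{x:x_0=j\}$ be the frequency of the letter $j$.

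**Theorem 1.** *Let $\sigma$ be a finite product of $\sigma_1,\sigma_2,\sigma_3$ in which each appears at least once. Then $(X_\sigma,S,\mu)$ has pure discrete spectrum. Moreover, $1,f_1,f_2$ are rationally independent, and the system is measurably conjugate to the translation by $(f_1,f_2)$ on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$.*

### Previous proofs

Theorem 1 is the main theorem of Berthé, Jolivet and Siegel [BJS]. They show that the dual substitutions generate arbitrarily large discs in a discrete plane. This takes a case analysis of covering patterns and annuli, including a graph of 22 patterns. They conclude using the Pisot property of $\sigma$ [AI] and a tiling criterion for Rauzy fractals [AI, IR].

Barge, Štimac and Williams [BSW] obtained the result independently, from a criterion that requires running the balanced pair algorithm only on one pair $(ab,ba)$. Barge [Ba] later treated all primitive Pisot substitutions that are injective on initial letters and constant on final letters. These two approaches also apply to larger alphabets. Both need the Pisot property and the theory of proximality in Pisot tiling spaces [BKe]. Both concern the tiling flow, so a further result [CS] is needed to return to the subshift.

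### What is new

The combinatorial input to our proof is the three lines displayed in (3) below. We use no Rauzy fractal, tiling space, coincidence criterion or recognizability theorem. We do not use the Pisot property either; it comes out as a by-product. Pure discrete spectrum is proved in Sections 2 and 3, and the torus is identified in Section 4.

The proof also gives a more general theorem. Let $i_1i_2\cdots\in A^{\mathbb N}$ be a *directive sequence*, meaning that each letter occurs infinitely often. Put
$$\tau_0=\mathrm{id},\qquad \tau_n=\sigma_{i_1}\circ\cdots\circ\sigma_{i_n}.$$
The associated Arnoux–Rauzy subshift $X\subset A^{\mathbb Z}$ consists of the sequences each of whose finite factors occurs in some $\tau_n(a)$. Note that $\tau_n(a)$ is a prefix of $\tau_{n+1}(a)$ and that $|\tau_n(a)|\to\infty$. If $\sigma=\sigma_{i_1}\circ\cdots\circ\sigma_{i_p}$ and the word $i_1\cdots i_p$ is repeated periodically, then $X=X_\sigma$.

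Call a word *complete* if it contains all three letters, and *good* if it is a concatenation of three complete words.

**Theorem 2.** *Suppose there are $L$ and $\eta>0$ such that, for all large $n$, the word $i_1\cdots i_n$ contains at least $\eta n$ disjoint occurrences of good words of length at most $L$. Then the conclusions of Theorem 1 hold for $X$. In particular, they hold:*

- *for every linearly recurrent Arnoux–Rauzy subshift on three letters;*
- *for almost every directive sequence, with respect to any ergodic shift-invariant probability measure on $A^{\mathbb N}$ that gives positive mass to each letter.*

Berthé, Steiner and Thuswaldner [BST, Theorems 3.7 and 3.8] proved pure discrete spectrum, together with tiling properties, in two cases. One is almost every directive sequence for a measure that is positive on all cylinders. The other is every *recurrent* directive sequence with bounded runs of equal letters. They expressed the belief that linear recurrence of the subshift alone should suffice. Theorem 2 confirms this, which to my knowledge is new. Some hypothesis is needed, since there are weakly mixing Arnoux–Rauzy subshifts [CFM].

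### Facts used

Beyond the basic properties of ergodic systems, we use three classical facts.

**(F1)** $X$ has a unique invariant probability measure $\mu$. Consequently, the frequency of any given word in $\tau_m(1)$ tends, as $m\to\infty$, to the measure of its cylinder. For primitive substitutions see [Q]. For general directive sequences this follows from minimality and the complexity $2n+1$ [AR, Bo].

**(F2)** If $U$ is a unitary operator and $\{U^th:t\ge0\}$ is totally bounded, then $h$ lies in the closed span of the eigenvectors of $U$ [EFHN, Chapters 16–17].

**(F3)** Two ergodic systems on standard probability spaces that have pure discrete spectrum and the same eigenvalues are measurably conjugate (Halmos–von Neumann; see [EFHN, Chapter 17]).

The idea of following the pairs $(ab,ba)$ comes from [BKw, BSW]. Deducing discrete spectrum from summable densities of mismatches goes back to Host; see [Q, So]. Lemma 4 is a case of the Dumont–Thomas expansion [DT]. Section 4 uses the Gottschalk–Hedlund coboundary construction and an eigenvalue argument in the style of [Ho]. All these steps are proved here.

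## 2. Counting swaps

A *swap* exchanges two adjacent letters of a word. For words $u,v$, let $\delta(u,v)$ be the least number of swaps that turn $uv$ into $vu$. Clearly $\delta$ is symmetric and $\delta(u,u)=0$. Passing from $uvv'$ to $vuv'$ and then to $vv'u$ gives
$$\delta(u,vv')\le\delta(u,v)+\delta(u,v').\tag{1}$$

For $\{a,b,c\}=A$, define the *cost* and the *weight* of the pair $\{a,b\}$, both indexed by the missing letter $c$:
$$\gamma_n(c)=\delta\big(\tau_n(a),\tau_n(b)\big),\qquad
w_n(c)=|\tau_n(a)|+|\tau_n(b)|-|\tau_n(c)|.$$
Thus $\gamma_0=w_0=(1,1,1)$. The next lemma says that costs grow no faster than weights, and that there is a saving whenever the directive letter changes.

**Lemma 1.** *Let $\{a,b,c\}=A$.*

*(i) If $i_{n+1}=c$, then*
$$w_{n+1}(a)=w_n(a),\quad w_{n+1}(b)=w_n(b),\quad w_{n+1}(c)=w_n(a)+w_n(b)+w_n(c).\tag{2}$$
*The costs $\gamma$ satisfy the same relations with $\le$ in place of $=$.*

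*(ii) If $i_{n+1}=b$ and $i_{n+2}=c$, then*
$$w_{n+2}(c)=2w_n(a)+w_n(b)+2w_n(c),\qquad \gamma_{n+2}(c)\le\gamma_n(b)+2\gamma_n(c).$$

*Proof.* If $i_{n+1}=c$, then passing from $\tau_n$ to $\tau_{n+1}$ adds $|\tau_n(c)|$ to the lengths of the images of $a$ and $b$, and leaves the image of $c$ unchanged. This gives (2). Applying (2) twice gives the equality in (ii).

For the costs, consider the following chains, in which each arrow is one swap:
$$
\begin{aligned}
\sigma_c(bc)&=bcc\to cbc=\sigma_c(cb),\\
\sigma_c(ab)&=acbc\to abcc\to bacc\to bcac=\sigma_c(ba),\\
\sigma_b\sigma_c(ab)&=abcb\,bcb\to bacb\,bcb\to bcab\,bcb\to bcba\,bcb=\sigma_b\sigma_c(ba).
\end{aligned}\tag{3}
$$
Apply $\tau_n$ to every word. An arrow that exchanged two letters can now be carried out with $\gamma_n(j)$ swaps, where $j$ is the third letter. The three lines therefore give, in order,
$$\gamma_{n+1}(a)\le\gamma_n(a),\qquad
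\gamma_{n+1}(c)\le\gamma_n(a)+\gamma_n(c)+\gamma_n(b)$$
in case (i), and $\gamma_{n+2}(c)\le\gamma_n(c)+\gamma_n(b)+\gamma_n(c)$ in case (ii). The bound on $\gamma_{n+1}(b)$ in (i) follows by symmetry. ∎

By (2) all weights are positive, so we may define
$$\kappa_n=\max_{c\in A}\frac{\gamma_n(c)}{w_n(c)}.$$

**Lemma 2.** *The sequence $(\kappa_n)$ is nonincreasing. If $i_{m+1}\cdots i_{m+L}$ is good, then $\kappa_{m+L}\le(1-2\cdot3^{-L})\,\kappa_m$.*

*Proof.* Fix $m$. Put $\kappa=\kappa_m$ and $W=\max_c w_m(c)$, and let $s_n=\kappa w_n-\gamma_n$ for $n\ge m$. Then $s_m\ge0$, and by Lemma 1(i) the vectors $s_n$ satisfy (2) with $\ge$ in place of $=$. Hence $s_n\ge0$, that is, $\kappa_n\le\kappa_m$, for all $n\geq m$.

For both $w$ and $s$, no coordinate ever decreases, and reading the directive letter $c$ makes coordinate $c$ at least as large as the previous maximum. So *after a complete word has been read, every coordinate is at least the maximum before that word.*

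Now read the three complete words that make up the good word.

1. After the first, all weights are at least $W$.
2. The second contains two consecutive distinct letters $i_{n+1}=b$ and $i_{n+2}=c$. By Lemma 1(ii),
$$s_{n+2}(c)\ge2\kappa w_n(a)+s_n(b)+2s_n(c)\ge2\kappa W.$$
3. After the third, all coordinates of $s$ are therefore at least $2\kappa W$.

By (2), all coordinates of $w_{m+L}$ are at most $3^LW$. So for every letter $j$,
$$\frac{\gamma_{m+L}(j)}{w_{m+L}(j)}=\kappa-\frac{s_{m+L}(j)}{w_{m+L}(j)}\le\kappa\,(1-2\cdot3^{-L}).\qquad∎$$

In Theorem 1, any three consecutive periods of the directive sequence form a good word. Hence $\kappa_n$ decays exponentially, and
$$\sum_{n\ge0}\kappa_n<\infty.\tag{4}$$
This is our only use of periodicity. Sections 3 and 4 apply to every directive sequence that satisfies (4).

## 3. Pure discrete spectrum

For $\{a,b,c\}=A$ we have $w_n(c)\le w_n(c)+w_n(a)=2|\tau_n(b)|$. Hence
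$$\delta(\tau_n(a),\tau_n(b))\le2\kappa_n|\tau_n(b)|,$$
and this holds trivially when $a=b$ too. For $m\ge n$, the word $\tau_m(1)$ is a concatenation of words $\tau_n(b)$ with $b\in A$. So (1) gives
$$\delta(u,v)\le2\kappa_n|v|\qquad\text{for } u=\tau_n(a),\ v=\tau_m(1),\ m\ge n.\tag{5}$$

Define the mismatch density
$$D(t)=\mu\{x:x_0\ne x_t\}.$$
By shift invariance, $D(t+t')\le D(t)+D(t')$. Also, if $C$ is a cylinder defined by $q$ coordinates, then
$$\mu(C\,\triangle\,S^{-t}C)\le qD(t).\tag{6}$$

**Lemma 3.** *For all $n$ and $a$, we have $D(|\tau_n(a)|)\le4\kappa_n$.*

*Proof.* Take $u,v$ as in (5), and put $t=|u|$. A swap changes at most two positions, so $uv$ and $vu$ differ in at most $4\kappa_n|v|$ positions. For $1\le k\le|v|-t$, their letters in position $k+t$ are $v_k$ and $v_{k+t}$ respectively. Thus $v_k\ne v_{k+t}$ for at most $4\kappa_n|v|$ values of $k$. Divide by $|v|$, let $m\to\infty$, and use (F1). ∎

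Put $u_k=\tau_k(i_{k+1})$ for $k\geq 0$.

**Lemma 4.** *Every proper suffix of $\tau_n(a)$, including the empty one, has the form $u_0^{\varepsilon_0}u_1^{\varepsilon_1}\cdots u_{n-1}^{\varepsilon_{n-1}}$ with all $\varepsilon_k\in\{0,1\}$.*

*Proof.* This is clear for $n=0$. The word $\tau_{n+1}(a)$ equals $u_n$ or $\tau_n(a)u_n$. So each of its proper suffixes is either a proper suffix of $u_n=\tau_n(i_{n+1})$, or a proper suffix of $\tau_n(a)$ followed by $u_n$. Apply induction. ∎

**Proof of pure discrete spectrum.** Every integer $t\ge0$ is the length of a proper suffix of some $\tau_n(1)$. By Lemma 4, it is a finite sum $t=\sum_k\varepsilon_k|u_k|$ with $\varepsilon_k\in\{0,1\}$.

Fix $N$, and put $r=\sum_{k<N}\varepsilon_k|u_k|$. As $t$ varies, $r$ takes at most $2^N$ values. For a cylinder $C$ defined by $q$ coordinates, (6), subadditivity and Lemma 3 give
$$\|1_C\circ S^t-1_C\circ S^r\|_2^2\le qD(t-r)\le4q\sum_{k\ge N}\kappa_k.$$
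The right side does not depend on $t$, and by (4) it tends to $0$ as $N\to\infty$. So $\{1_C\circ S^t:t\ge0\}$ is totally bounded in $L^2(\mu)$. By (F2), $1_C$ lies in the closed span of the eigenfunctions. Indicators of cylinders span a dense subspace of $L^2(\mu)$, so the spectrum is pure discrete. ∎

## 4. The torus

Write $\chi(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$. Let $|u|_j$ be the number of occurrences of $j$ in $u$, and put $\Delta_j(u)=|u|_j-f_j|u|$. The function $\Delta_j$ is additive under concatenation.

Consider the sum of the positions at which $j$ occurs in a word. A swap changes this sum by at most $1$, and its values on $vu$ and $uv$ differ by $|v|\,|u|_j-|u|\,|v|_j$. Take $u,v$ as in (5), divide by $|v|$, and let $m\to\infty$. This gives
$$|\Delta_j(\tau_n(a))|\le2\kappa_n.\tag{7}$$

We restate this with matrices. Let $M_n=(|\tau_n(a)|_j)_{j,a}$ be the incidence matrix of $\tau_n$, and let $B_i$ be that of $\sigma_i$. Let $\ell_n$ be the row vector $(|\tau_n(a)|)_a$, and let $f$ be the column vector $(f_j)_j$. Then
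$$M_{n+1}=M_nB_{i_{n+1}},\qquad \ell_{n+1}=\ell_nB_{i_{n+1}},\qquad\det B_i=\det M_n=1,$$
and (7) implies
$$M_n-f\ell_n\to0.\tag{8}$$

**The frequencies are rationally independent.** Suppose $zf=0$ for a row vector $z\in\mathbb Z^3$. By (8), the integer vectors $zM_n$ tend to $0$, so they eventually vanish. Hence $z=0$. Since $f_1+f_2+f_3=1$, the numbers $1,f_1,f_2$ are rationally independent.

**Each $\chi(f_j)$ is an eigenvalue.** By Lemma 4 and (7), we have $|\Delta_j|\le2\sum_k\kappa_k$ on all suffixes of the words $\tau_n(a)$. The value of $\Delta_j$ on a factor is the difference of its values on two suffixes, so $\Delta_j$ is bounded on the language of $X$. Therefore
$$g_j(x)=\limsup_{N\to\infty}\Delta_j(x_0x_1\cdots x_N)$$
is a bounded measurable function. It satisfies $g_j(x)=\Delta_j(x_0)+g_j(Sx)$, so
$$g_j(Sx)\equiv g_j(x)+f_j\pmod1.$$
Thus $\chi\circ g_j$ is an eigenfunction with eigenvalue $\chi(f_j)$.

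**These generate all the eigenvalues.** Let $F$ be an eigenfunction with eigenvalue $\chi(\theta)$. By ergodicity we may assume $|F|=1$. Choose a cylinder $C$, defined by $q$ coordinates, with $\int_CF\,d\mu\ne0$. Since
$$\int_{S^{-t}C}F\,d\mu=\chi(-t\theta)\int_CF\,d\mu,$$
inequality (6) gives
$$|\chi(t\theta)-1|\cdot\Big|\int_CF\,d\mu\Big|\le qD(t).$$

Take $t=|\tau_n(a)|$. By Lemma 3, there are row vectors $z_n\in\mathbb Z^3$ with $\theta\ell_n-z_n\to0$. The integer vectors $z_{n+1}-z_nB_{i_{n+1}}$ then tend to $0$, so they vanish for all $n$ from some $N$ on. Hence $z_n=zM_n$ for $n\ge N$, where $z=z_NM_N^{-1}\in\mathbb Z^3$. By (8),
$$(\theta-zf)\,\ell_n=(\theta\ell_n-z_n)+z(M_n-f\ell_n)\to0.$$
Therefore $\theta=zf$.

The group of eigenvalues is thus $\{\chi(kf_1+lf_2):k,l\in\mathbb Z\}$. The translation by $(f_1,f_2)$ on $\mathbb T^2$ is ergodic by rational independence, and it has pure discrete spectrum with the same eigenvalues. By (F3) the two systems are measurably conjugate. This completes the proof of Theorem 1. ∎

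## 5. Proof of Theorem 2

By Lemma 2, the hypothesis gives $\kappa_n\le(1-2\cdot3^{-L})^{\eta n}$ for all large $n$. So (4) holds, and Sections 3 and 4 apply. It remains to check the hypothesis in the two special cases.

An Arnoux–Rauzy subshift is linearly recurrent if and only if each letter occurs in its directive sequence with bounded gaps (see [DZ]). In that case there is an $L$ such that every block of length $L$ in the directive sequence is good.

Now let $\nu$ be an ergodic measure that gives positive mass to each letter. Almost every sequence contains each letter infinitely often, and so begins with a good word. Hence some good word, of length $L$ say, has a cylinder of positive measure. By the ergodic theorem, this word occurs with positive frequency in almost every sequence. Among any $k$ of its occurrences we can choose at least $k/L$ disjoint ones. ∎

## 6. Remarks

**An example.** For the directive sequence $123123\cdots$, put $W_n=w_n(i_n)$ and $G_n=\gamma_n(i_n)$. For $n\geq5$, Lemma 1 gives
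$$W_n=W_{n-1}+W_{n-2}+W_{n-3},\qquad G_n\le2G_{n-3}+G_{n-4}.$$
The weights grow at the Tribonacci rate $1.839\ldots$, while the costs grow at rate at most $1.395\ldots$, the positive root of $x^4=2x+1$.

**The Pisot property.** Let $M$ be the incidence matrix of $\sigma$ in Theorem 1. By (8), $zM^k\to0$ for every $z$ in the real plane $zf=0$. So two eigenvalues of $M$ lie in the open unit disc. Since $\det M=1$, every nonconstant monic integer factor of the characteristic polynomial has a root of modulus at least $1$. The polynomial is therefore irreducible. This recovers the theorem of Arnoux and Ito [AI] that $\sigma$ is an irreducible Pisot substitution.

**Scope.** The weights $w_n$ are specific to three letters. We also make no claim about the additional geometric results in [BJS], such as the origin being an inner point of the Rauzy fractal.
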